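\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremBI}{Theorem $B^I$}
\newtheorem*{theoremBIG}{Theorem $B_{G}^I$}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{cor*}{Corollary}

\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\newtheorem*{ex*}{Example}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\unders}{\!<\!}
\newcommand{\gr}{{\textstyle\int}}

\begin{document}
\begin{center}\LARGE{A Short Proof of Theorem $B$\\ for Finite Homotopy Limits}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{.3cm}

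\begin{quote}
\textsc{Abstract}. Dotto's Theorem $B^I$ identifies the homotopy limit of the nerve of a Reedy quasi-fibrant diagram $X\colon I\to Cat$ with the nerve of a category of natural transformations. We give a short proof. The theorem is automatic for the under categories $i/I$, the nerve of $I$ is glued from these cones, and Quillen's Theorem $B$ carries the result across the gluing. The equivariant theorem follows by taking fixed points in the same argument.

The original statement allows any $I$ with finite dimensional nerve, and in that generality it is false. We prove it for all finite $I$, and for all left-finite $I$ under a condition on infinite products. This condition holds whenever the assertions of the original induction do.
\end{quote}

\tableofcontents

\section*{Introduction}

By Thomason's theorem \cite{Thomason}, a homotopy colimit of nerves of categories is again modelled by an explicit category. For homotopy limits such a model requires hypotheses. Quillen's Theorem $B$ \cite{Quillen} supplies one for homotopy fibers, and Barwick and Kan \cite{BarwickKan} supply one for homotopy pullbacks. Dotto extended these results to more general shapes in Theorem $B^I$ of \cite{Dotto}, which reappears in \cite{Dotto2}. The purpose of this paper is to simplify the proof of that theorem and to correct its statement.
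\vspace{.4cm}

We begin with the definitions, which are those of \cite{Dotto}. For diagrams $Y,X\colon I\to Cat$, the category $\Hom(Y,X)$ of \cite{Lydakis} has the natural transformations $Y\to X$ as objects and the natural transformations $Y\times[1]\to X$ as morphisms. Its nerve is the mapping space $\Hom(NY,NX)$, since the $p$-simplices of both are the natural transformations $Y\times [p]\to X$. We call a functor a weak equivalence when its nerve is one.

Fix $X$, and a pointwise weak equivalence $NX\to FNX$ to a diagram of Kan complexes. For a category $K$ with a functor to $I$, set
\[L(K)=\Hom\big(K/_{(-)},X|_K\big),\qquad R(K)=\Hom\big(NK/_{(-)},FNX|_K\big)=\holim_KNX.\]
The problem is to decide when the canonical map
\[\theta_K\colon NL(K)\longrightarrow R(K)\]
is a weak equivalence. Write $i\unders I$ for the full subcategory of $i/I$ obtained by deleting $\id_i$. The functor $m_i\colon X_i\to L(i\unders I)$ takes $x$ to the transformation whose component at $\alpha\colon i\to j$ is constant at $\alpha_\ast x$.

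\begin{defn*}
The diagram $X$ is \emph{Reedy quasi-fibrant} if each morphism $\Phi\to\Phi'$ of each category $L(i\unders I)$ induces a weak equivalence of over categories $m_i/_\Phi\to m_i/_{\Phi'}$.
\end{defn*}

The category $I$ is \emph{left-finite} if $\deg i:=\dim N(i/I)$ is finite for all $i$. This degree is the maximal length of a string of non-identity morphisms out of $i$, so it drops strictly along non-identity morphisms. Let $I_n$ be the set of objects of degree $n$, and $I_{\leq n}$ the full subcategory on the objects of degree at most $n$.

It is asserted in \cite{Dotto} that for every left-finite $I$ and every Reedy quasi-fibrant $X$ the homotopy limit of the tower $NL(I_{\leq n})$ is equivalent to $\holim_INX$, and that $\theta_I$ is a weak equivalence if $NI$ is finite dimensional. Both assertions fail as they stand.

\begin{ex*}
Let $D$ be the poset $0\to1\leftarrow2\to3\leftarrow\cdots$, whose nerve is contractible. Let $I$ be the discrete category $\mathbb N$, and let $X$ be constant at $D$. Then $I=I_{\leq0}$, and $X$ is Reedy quasi-fibrant because each $L(i\unders I)$ is a point. The homotopy limit of $NX$ is a product of contractible Kan complexes, so it is contractible. But $L(I)=D^{\mathbb N}$ is disconnected: a morphism moves each coordinate by at most $1$, so no zig-zag joins $(0,0,0,\dots)$ to $(0,1,2,\dots)$.
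\end{ex*}

The cause is the well known fact that infinite products of simplicial sets do not preserve weak equivalences \cite[Tags 00GY, 02L3]{Kerodon}, whereas the proof in \cite{Dotto} uses that they do. Some extra hypothesis is therefore unavoidable. Call $\prod_sA_s$ a \emph{homotopy product} if, for weak equivalences $A_s\to B_s$ to Kan complexes, the map $\prod_sA_s\to\prod_sB_s$ is a weak equivalence. The choice of these maps is irrelevant, since products do preserve weak equivalences between Kan complexes. Every finite product is a homotopy product.

Let $\mathcal K$ consist of the left-finite category $I$ and the categories $i\unders I$. If an object $u$ of $K\in\mathcal K$ lies over $j\in I$, then $u/K\cong j/I$. Hence $K$ is left-finite, $\deg u=\deg j$, $u\unders K\cong j\unders I$, and we may write $m_u$ for $m_j$. For $u\in K_n$, an object $\Phi$ of $L(K_{\leq n-1})$ restricts to an object $\Phi_u$ of $L(u\unders K)$. The extra hypothesis is the following.
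\begin{itemize}
\item[(P)] For all $K\in\mathcal K$, $n\geq0$ and $\Phi\in L(K_{\leq n-1})$, the product $\prod_{u\in K_n}N(m_u/_{\Phi_u})$ is a homotopy product.
\end{itemize}
If each $I_{\leq n}$ has finitely many morphisms, in particular if $I$ is finite, then the sets $K_n$ are finite and (P) holds for every $X$.

\begin{theoremBI}
Suppose that $I$ is left-finite and that $X\colon I\to Cat$ is Reedy quasi-fibrant. Suppose also that each $I_{\leq n}$ is finite, or more generally that \textup{(P)} holds. Then every $\theta_{I_{\leq n}}$ is a weak equivalence, and these maps induce a weak equivalence
\[\holim_{n\in\mathbb N^{op}}N\Hom\big((I_{\leq n})/_{(-)},X|_{I_{\leq n}}\big)\stackrel{\simeq}{\longrightarrow}\holim_INX.\]
When $NI$ is finite dimensional, $\theta_I\colon N\Hom\big(I/_{(-)},X\big)\to\holim_INX$ is itself a weak equivalence.
\end{theoremBI}

For discrete $I$, condition (P) is equivalent to the conclusion. In general it is equivalent to the assertions on which the original induction runs (Proposition \ref{converse}), so the correction loses no case in which those assertions are true. Dotto's criterion for cubes needs no correction.

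\begin{cor*}
Let $X$ be a Reedy quasi-fibrant diagram on the poset $\mathcal P$ of subsets of a finite set. For each $\Phi\in L(\emptyset\unders\mathcal P)$, the nerve of $m_\emptyset/_\Phi$ is equivalent to the total homotopy fiber of $NX$ over $\Phi$. If all these nerves are contractible, the cube $NX$ is homotopy cartesian.
\end{cor*}

Let us compare our argument with that of \cite{Dotto}, the only earlier one we know. Both are inductions on the degree. In \cite{Dotto} one first identifies $L$ with a Grothendieck construction, by explicit formulas, on auxiliary categories attached to all subsets of $I_n$. One then obtains a fiber sequence from Quillen's lemma and Thomason's theorem, identifies the fibers on the side of $R$ with products of total homotopy fibers, and compares the two kinds of fibers through a further use of Theorem $B$.

Our observation is that the fibers on the side of $R$ never have to be computed. The map $\theta_{i/I}$ is a weak equivalence for \emph{every} diagram, because $i/I$ has an initial object. Together with the inductive hypothesis for $i\unders I$, this forces the fibers to agree. A pushout of nerves shows that the same fibers occur when the cone $i/I$ is attached to the lower part of $I$, and this completes the induction. The auxiliary categories, Thomason's theorem and the total homotopy fibers all drop out. Beyond standard simplicial homotopy theory we use only Quillen's corollary to Theorem $B$.

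Several ingredients are borrowed. Lemma \ref{cone}(b) is the one-object case of \cite[Lemma 1.1]{Dotto}, which we reprove. The diagram $W_A$ of Section \ref{secproof} is the rectification of Heuts and Moerdijk \cite{HM}. The induction is patterned on the usual proof that limits of Reedy fibrant diagrams are homotopy invariant, with fibrations weakened in the spirit of Rezk's sharp maps \cite{Rezk}. We do not treat the variant for punctured cubes in \cite[\S2]{Dotto}.
\vspace{.4cm}

Finally, let a finite group $G$ act on $I$, and let $X$ be a $G$-diagram in the sense of \cite{Jack,Gdiags}. For a subgroup $H$ of the stabilizer $G_i$, the functor $m_i$ restricts to $m_i^H\colon X_i^H\to L(i\unders I)^H$. Call $(K,H)$ \emph{admissible} if $K=I$ and $H\leq G$, or if $K=i\unders I$ and $H\leq G_i$. Condition (P) becomes:
\begin{itemize}
\item[(P$_G$)] For all admissible $(K,H)$, $n\geq 0$ and $\Phi\in L(K_{\leq n-1})^H$, the product $\prod_{[u]\in K_n/H}N(m_u^{H_u}/_{\Phi_u})$ is a homotopy product.
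\end{itemize}
This again holds automatically if each $I_{\leq n}$ is finite.

\begin{theoremBIG}
Let $X$ be a $G$-diagram of categories on a left-finite $I$, satisfying \textup{(P$_G$)}. Suppose that $m_i^H/_{(-)}$ takes all morphisms to weak equivalences, for all $i$ and all $H\leq G_i$. Then the conclusions of Theorem $B^I$ hold with weak $G$-equivalences in place of weak equivalences.
\end{theoremBIG}

\section{Homotopy limits by attaching cones}\label{secproof}

This section proves Theorem $B^I$. We first regard $L$ and $R$ as two instances of one construction. For a simplicial set $A$ over $NI$ and a diagram $Z\colon I\to sSet$, put
\[W_A=A\times_{NI}NI/_{(-)},\qquad\Gamma(A,Z)=\Hom(W_A,Z).\]
A simplex of $W_A(j)$ is a simplex $\sigma$ of $A$ together with a morphism $i_\sigma\to j$, where $i_\sigma\in I$ is the image of the last vertex of $\sigma$. For a functor $\pi\colon K\to I$ we have $W_{NK}=N\pi/_{(-)}$, and the standard isomorphism $\Hom(N\pi/_{(-)},Z)\cong\Hom(NK/_{(-)},Z|_K)$ of \cite[19.6.6]{Hirsch} gives
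\[NL(K)=\Gamma(NK,NX),\qquad R(K)=\Gamma(NK,FNX).\]
Base change of simplicial sets preserves colimits, so $\Gamma(-,Z)$ takes colimits to limits. The next lemma is also standard.

\begin{lemma}\label{fib}
If each $Z_i$ is a Kan complex and $A\subset B$ are simplicial sets over $NI$, then $\Gamma(B,Z)\to\Gamma(A,Z)$ is a Kan fibration.
\end{lemma}

\begin{proof}
Let $B^q$ be the union of $A$ and the $q$-skeleton of $B$, with $B^{-1}=A$. By the description of its simplices, $W_{B^q}$ is obtained from $W_{B^{q-1}}$ by attaching $\Delta^q\times I(i_\sigma,-)$ along $\partial\Delta^q\times I(i_\sigma,-)$, for each non-degenerate $q$-simplex $\sigma$ of $B$ outside $A$. So $\Gamma(B^q,Z)\to\Gamma(B^{q-1},Z)$ is a base change of the Kan fibration
\begin{equation}\label{cells}
\prod_\sigma (Z_{i_\sigma})^{\Delta^q}\longrightarrow\prod_\sigma (Z_{i_\sigma})^{\partial\Delta^q}.
\end{equation}
Now pass to the limit over $q$.
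\end{proof}

We write $C\gr T$ for the Grothendieck construction of $T\colon C\to Cat$. Its objects are the pairs $(c,t\in T(c))$, and its morphisms are the pairs $(\lambda\colon c\to c',\lambda_\ast t\to t')$.

\begin{lemma}\label{cone}
Let $I$ be left-finite, $X\colon I\to Cat$ any diagram, and $i$ an object of $I$.
\begin{itemize}
\item[\textup{(a)}] The map $\theta_{i/I}$ is a weak equivalence.
\item[\textup{(b)}] There is an isomorphism $L(i/I)\cong L(i\unders I)\gr m_i/_{(-)}$ over $L(i\unders I)$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\alpha\in i/I$, the unique map $\id_i\to\alpha$ is an initial object $o_\alpha$ of $(i/I)/_\alpha$. These objects are preserved by the structure functors of the diagram $(i/I)/_{(-)}$.

(a) The contractions of the nerves $N(i/I)/_\alpha$ onto $o_\alpha$ are natural in $\alpha$, so $N(i/I)/_{(-)}\to\ast$ is a simplicial homotopy equivalence of diagrams. Hence
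\[Z_i=\Hom(\ast,Z|_{i/I})\longrightarrow\Hom\big(N(i/I)/_{(-)},Z|_{i/I}\big)\]
is a homotopy equivalence for every $Z$, fibrant or not. It is natural in $Z$, so $\theta_{i/I}$ is equivalent to $NX_i\to FNX_i$.

(b) For $\alpha\neq\id_i$ the category $(i/I)/_\alpha$ is $(i\unders I)/_\alpha$ with the cone point $o_\alpha$ adjoined, and for $\alpha=\id_i$ it is the cone point alone. An object $\Psi$ of $L(i/I)$ therefore consists of three things: its restriction $\Phi\in L(i\unders I)$; its values on the cone points, which by naturality are $\alpha_\ast x$ for a single $x\in X_i$; and its values on the arrows out of the cone points, which form a morphism $\gamma\colon m_i(x)\to\Phi$. Likewise a morphism $\Psi\to\Psi'$ is a pair $\Phi\to\Phi'$, $x\to x'$ commuting with $\gamma$ and $\gamma'$. This is the stated Grothendieck construction.
\end{proof}

\begin{lemma}\label{compare}
Let $T\colon C\to Cat$ take all morphisms to weak equivalences, and let
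\[\xymatrix@R=18pt{N(C\gr T)\ar[r]^-f\ar[d]&E\ar[d]^p\\ NC\ar[r]^-g&B}\]
commute, with $p$ a Kan fibration and $g$ a weak equivalence. Then $f$ is a weak equivalence if and only if $NT(c)\to p^{-1}(gc)$ is one for every object $c$.
\end{lemma}

\begin{proof}
The corollary to Theorem $B$ in \cite[\S1]{Quillen} says that if a functor is cofibered and all its cobase change functors are weak equivalences, then the nerves of its fibers are the homotopy fibers of its nerve. This applies to $C\gr T\to C$. So the fibers of both vertical maps are their homotopy fibers, and a map over a weak equivalence is a weak equivalence exactly when it is one on all homotopy fibers.
\end{proof}

\begin{proof}[Proof of Theorem $B^I$]
We show by induction on $n\geq-1$ that $\theta_{K_{\leq n}}$ is a weak equivalence for all $K\in\mathcal K$. For $n=-1$ the category is empty and both sides are a point. Let $n\geq0$, and let $u$ range over $K_n$. The square
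\begin{equation}\label{push}
\vcenter{\xymatrix@R=18pt{\coprod_uN(u\unders K)\ar[r]\ar[d]&NK_{\leq n-1}\ar[d]\\ \coprod_uN(u/K)\ar[r]&NK_{\leq n}}}
\end{equation}
is a pushout. Indeed, its vertical maps are injective, and on both sides the simplices not in the image are the strings of morphisms of $K$ that start at an object of $K_n$. Applying $\Gamma$ we obtain, compatibly with $\theta$,
\begin{equation}\label{pull}
\begin{aligned}
L(K_{\leq n})&\cong L(K_{\leq n-1})\times_{\prod_uL(u<K)}\textstyle\prod_uL(u/K),\\
R(K_{\leq n})&\cong R(K_{\leq n-1})\times_{\prod_uR(u<K)}\textstyle\prod_uR(u/K).
\end{aligned}
\end{equation}
Now consider the squares
\begin{equation}\label{squares}
\vcenter{\xymatrix@R=18pt{NL(u/K)\ar[r]^-\theta\ar[d]&R(u/K)\ar[d]\\ NL(u\unders K)\ar[r]^-\theta&R(u\unders K)}}
\qquad
\vcenter{\xymatrix@R=18pt{NL(K_{\leq n})\ar[r]^-\theta\ar[d]&R(K_{\leq n})\ar[d]\\ NL(K_{\leq n-1})\ar[r]^-\theta&R(K_{\leq n-1}).}}
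\end{equation}
In both, the right vertical map is a Kan fibration by Lemma \ref{fib}. Both bottom maps are weak equivalences by induction, since $u\unders K$ is isomorphic to a member of $\mathcal K$ whose objects have degree less than $n$.

In the first square the top map is a weak equivalence by Lemma \ref{cone}(a). By Lemma \ref{cone}(b) and Reedy quasi-fibrancy, Lemma \ref{compare} applies. It shows that the map on fibers
\begin{equation}\label{fibers}
N(m_u/_\Psi)\longrightarrow Q_u(\Psi)
\end{equation}
is a weak equivalence for every $\Psi\in L(u\unders K)$. Here $Q_u(\Psi)$ is the fiber of $R(u/K)\to R(u\unders K)$ over $\theta\Psi$, a Kan complex.

In the second square, \eqref{pull} and Lemma \ref{cone}(b) give
\[L(K_{\leq n})\cong L(K_{\leq n-1})\gr T,\qquad T(\Phi)=\prod_u m_u/_{\Phi_u},\]
and by \eqref{pull} the map on fibers over $\Phi$ is the product of the maps \eqref{fibers} for $\Psi=\Phi_u$. This is a weak equivalence by (P). Also $T$ takes each morphism to a product of weak equivalences whose source and target are homotopy products, and so to a weak equivalence. By Lemma \ref{compare} the top map $\theta_{K_{\leq n}}$ is a weak equivalence. This completes the induction.

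If $NI$ is finite dimensional, then $I=I_{\leq n}$ for large $n$, so $\theta_I$ is a weak equivalence. In general $NI$ is the union of the $NI_{\leq n}$, so $R(I)$ is the limit of the tower $R(I_{\leq n})$. By Lemma \ref{fib} this is a tower of Kan fibrations between Kan complexes, and its limit is equivalent to its homotopy limit \cite[XI.4.1]{BK}. We obtain weak equivalences of Kan complexes
\begin{equation}\label{tower}
\holim_nNL(I_{\leq n})\stackrel{\simeq}{\longrightarrow}\holim_nR(I_{\leq n})\stackrel{\simeq}{\longleftarrow}R(I)=\holim_INX,
\end{equation}
and a homotopy inverse of the second gives the map of the statement.
\end{proof}

\begin{proof}[Proof of the Corollary]
The poset $\mathcal P$ is finite, so the proof above applies, and $N(m_\emptyset/_\Phi)\simeq Q_\emptyset(\Phi)$ by \eqref{fibers}. By Lemma \ref{fib} and the proof of Lemma \ref{cone}(a), $Q_\emptyset(\Phi)$ is the homotopy fiber of $NX_\emptyset\to\holim_{\emptyset<\mathcal P}NX$ over $\theta\Phi$, that is, the total homotopy fiber. Every component of the target contains some $\theta\Phi$, since $\theta_{\emptyset<\mathcal P}$ is a weak equivalence. The last claim follows.
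\end{proof}

\section{Infinite products of categories}

We now examine the hypothesis (P); nothing here is needed for the proofs of the theorems. The induction of \cite{Dotto} asserts, for all left-finite categories, that the maps $\theta$ are weak equivalences at each stage of the filtration, and that the products of the functors $m_u/_{(-)}$ take morphisms to weak equivalences. For the categories of $\mathcal K$ these two assertions amount to (P).

\begin{prop}\label{converse}
Let $I$ be left-finite and $X$ Reedy quasi-fibrant. Then \textup{(P)} holds if and only if, for all $K\in\mathcal K$ and $n\geq0$, the map $\theta_{K_{\leq n}}$ is a weak equivalence and the functor $T\colon L(K_{\leq n-1})\to Cat$ takes all morphisms to weak equivalences.
\end{prop}

\begin{proof}
The forward implication was proved above. For the converse, Lemma \ref{compare} applies to both squares \eqref{squares}, and their top maps are weak equivalences. The first square shows that the maps \eqref{fibers} are weak equivalences to Kan complexes. The second shows that their product, for $\Psi=\Phi_u$, is a weak equivalence. This is (P).
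\end{proof}

We do not claim that (P) is necessary for the single map $\theta_I$ to be a weak equivalence. The next example shows, however, that it cannot be imposed for $K=I$ only, and that it is not enough for $I$ to have finitely many objects.

\begin{ex}
Let $I$ have two objects $a,b$ and non-identity morphisms $\alpha_n\colon a\to b$ for $n\in\mathbb N$. Let $X_b$ be the poset $D$ of the introduction, let $X_a$ be the component of $(0,1,2,\dots)$ in $D^{\mathbb N}$, and let $\alpha_n$ act as the $n$-th projection. Then $m_a$ is the inclusion $X_a\subset D^{\mathbb N}$. The category $m_a/_\Phi$ has a terminal object if $\Phi\in X_a$ and is empty otherwise, so $X$ is Reedy quasi-fibrant.

An object of $L(I)$ consists of $x\in X_a$ and $d\in D$ with morphisms $x_n\to d$ for all $n$. Every sequence in $X_a$ is unbounded, so $L(I)$ is empty. On the other hand $R(a/I)\simeq NX_a$ is non-empty and $R(a\unders I)$ is contractible. The fibration $R(a/I)\to R(a\unders I)$ is thus surjective, and $R(I)$ is non-empty by \eqref{pull}.
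\end{ex}

\begin{rem}
Condition (P) does allow infinite products. It holds if, for all but finitely many $u$ in each $K_n$, either $X_u$ is a groupoid or $m_u$ has a right adjoint. The corresponding factors are then Kan complexes or nerves of categories with a terminal object, and each of these two classes is closed under products.
\end{rem}

\begin{rem}
If $I$ is countable and left-finite and each $i/I$ is finite, one can avoid (P) by changing the filtration. Write $I$ as an increasing union of finite full subcategories $J_n$, each containing all morphisms out of its objects. If $X$ is Reedy quasi-fibrant then so is $X|_{J_n}$, which has the same functors $m_i$. So each $\theta_{J_n}$ is a weak equivalence, and the argument for \eqref{tower} gives $\holim_nNL(J_n)\simeq\holim_INX$.
\end{rem}

\section{Equivariant homotopy limits by attaching cones}

A $G$-diagram on $I$ is a diagram on the Grothendieck construction of the action $G\to Cat$. As in \cite{Dotto,Gdiags}, the replacement $NX\to FNX$ is now a map of $G$-diagrams such that $(NX_i)^H\to(FNX_i)^H$ is a weak equivalence to a Kan complex for all $i$ and all $H\leq G_i$. For an admissible pair $(K,H)$, the action of $H$ on $K$ preserves degrees, and $H$ acts by conjugation on $L(K_{\leq n})$ and $R(K_{\leq n})$.

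Fixed points commute with nerves, limits and comma categories. When $H$ permutes the factors of a product indexed by an $H$-set $S$, we have
\begin{equation}\label{orbits}
\Big(\prod_{s\in S}Y_s\Big)^H\cong\prod_{[s]\in S/H}Y_s^{H_s}.
\end{equation}

\begin{lemma}\label{equiv}
Let $I$ be left-finite and $H\leq G$.
\begin{itemize}
\item[\textup{(a)}] For an inclusion $A\subset B$ of simplicial $H$-sets over $NI$, the restriction $\Gamma(B,FNX)^H\to\Gamma(A,FNX)^H$ is a Kan fibration.
\item[\textup{(b)}] If $H$ fixes $i$, then $\theta_{i/I}^H$ is a weak equivalence, and $L(i/I)^H$ is isomorphic over $L(i\unders I)^H$ to $L(i\unders I)^H\gr m_i^H/_{(-)}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The filtration and the attaching maps in Lemma \ref{fib} are equivariant. By \eqref{orbits}, the $H$-fixed points of \eqref{cells} form a product of maps of the same kind, with $Z_{i_\sigma}$ replaced by $(FNX_{i_\sigma})^{H_\sigma}$. This is a Kan complex because $H_\sigma$ fixes $i_\sigma$.

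(b) The action of $H$ takes $o_\alpha$ to $o_{h\alpha}$. So the homotopy and the isomorphism in the proof of Lemma \ref{cone} are equivariant and restrict to fixed points. In particular $\theta^H_{i/I}$ is equivalent to $(NX_i)^H\to(FNX_i)^H$.
\end{proof}

\begin{proof}[Proof of Theorem $B^I_G$]
We show by induction on $n\geq-1$ that $\theta^H_{K_{\leq n}}$ is a weak equivalence for all admissible $(K,H)$. The case $n=-1$ is trivial. The pushout \eqref{push} is $H$-equivariant. By \eqref{orbits}, the isomorphisms \eqref{pull} therefore hold on $H$-fixed points, with $u$ running over representatives of $K_n/H$ and with $H_u$-fixed points in the factor indexed by $u$.

Take $H_u$-fixed points in the first square of \eqref{squares} and $H$-fixed points in the second. The right vertical maps are Kan fibrations by Lemma \ref{equiv}(a). The bottom maps are weak equivalences by induction, since $(u\unders K,H_u)$ is isomorphic to an admissible pair. Lemmas \ref{equiv}(b) and \ref{compare} show that the first square induces weak equivalences from the nerves $N(m_u^{H_u}/_\Psi)$ to Kan complexes on fibers.

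In the second square, $L(K_{\leq n})^H$ is the Grothendieck construction of the functor $\Phi\mapsto\prod_{[u]}m_u^{H_u}/_{\Phi_u}$ on $L(K_{\leq n-1})^H$, and the maps on fibers are products of the weak equivalences just found. By (P$_G$) these products are weak equivalences, and the functor takes morphisms to weak equivalences. Lemma \ref{compare} completes the induction.

Finally, homotopy limits of towers of fibrant simplicial $G$-sets commute with fixed points, and each $R(I_{\leq n})^H$ is a tower of Kan fibrations between Kan complexes by Lemma \ref{equiv}(a). So both maps of \eqref{tower} are weak $G$-equivalences between fibrant simplicial $G$-sets, and the second has a $G$-homotopy inverse.
\end{proof}

\end{document}
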